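\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\title{The Gelfand--Kirillov dimension of Hecke--Kiselman algebras\\ of mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hecke--Kiselman algebras $A_\Theta$ of finite graphs $\Theta$ that may have both arrows and unoriented edges. We solve the word problem in the underlying monoid and prove that $A_\Theta$ is always an automaton algebra. Hence its Gelfand--Kirillov dimension is an integer or infinite and can be computed from $\Theta$, and finiteness of Hecke--Kiselman monoids is decidable. We give a closed formula for the dimension whenever no strong component of $\Theta$ is a Dynkin diagram with an edge. It extends Wiertel's formula for oriented graphs. Once components of type $A_2$ are allowed, it is PSPACE-hard to distinguish dimension $0$ from dimension $\infty$.
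\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite \emph{mixed graph} with vertex set $V$. This means that two distinct vertices are either unconnected ($x\perp y$), or joined by an edge ($x\sim y$), or joined by one arrow ($x\to y$ or $y\to x$). Ganyushkin and Mazorchuk \cite{gm} defined the Hecke--Kiselman monoid $\HK_\Theta$ by the generating set $V$ and the relations
\begin{itemize}
\item[(i)] $x^2=x$ for all $x\in V$,
\item[(ii)] $xy=yx$ if $x\perp y$,
\item[(iii)] $xyx=yxy$ if $x\sim y$,
\item[(iv)] $xyx=yxy=xy$ if $x\to y$.
\end{itemize}
Its monoid algebra over an arbitrary field is denoted by $A_\Theta$.

Two extreme cases are well understood. If $\Theta$ has no arrows, then $\HK_\Theta$ is a $0$-Hecke monoid and has the same growth as the corresponding Coxeter group. If $\Theta$ has no edges, it is called \emph{oriented}. In that case normal forms were found by M\k{e}cel and Okni\'nski \cite{mo2} and by Aragona and D'Andrea \cite{ad2}; see also \cite{lebed}. The algebra is then automaton \cite{mo2}, and its growth is described by the following theorem. The first part is from \cite{mo1} and the second is the main result of Wiertel \cite{wi}.

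\begin{theorem}[\cite{mo1,wi}]\label{known}
Let $\Theta$ be an oriented graph with oriented cycles $C_1,\dots,C_k$. If two of them are connected by a path of length $\ge0$, then $\HK_\Theta$ has a free submonoid of rank $2$. Otherwise
$\GKdim A_\Theta=\sum_{j=1}^k\bigl(1+\sum_{x\in\mathcal A_j}k_x\bigr)$.
Here $\mathcal A_j$ is the set of neighbours of $C_j$, and $k_x$ counts the paths of length $\ge0$ that start at $x$ if $x$ receives an arrow from $C_j$, and those that end at $x$ otherwise.
\end{theorem}

Much less is known when arrows and edges occur together. Even the question when $\HK_\Theta$ is finite, that is, when $\GKdim A_\Theta=0$, is recorded as open in \cite{ad1,mo2}. Aragona and D'Andrea \cite{ad1} answered it for $|V|\le4$. They showed that the natural necessary conditions, namely that there are no cycles and that the edges form Dynkin diagrams, are not sufficient.

This paper treats all mixed graphs. Theorem~\ref{nf} describes the shortest words of $\HK_\Theta$ and solves the word problem. Theorem~\ref{aut} shows that $A_\Theta$ is an automaton algebra and gives an algorithm for $\GKdim A_\Theta$. Theorem~\ref{main} extends both parts of Theorem~\ref{known} to all mixed graphs in which no strong component is a Dynkin diagram with an edge. The resulting formula can be evaluated in polynomial time. Theorem~\ref{hard} shows that deciding finiteness is PSPACE-hard as soon as the smallest excluded diagram is admitted. So no such formula covers all mixed graphs unless $\mathrm P=\mathrm{PSPACE}$. Likewise, unless $\mathrm{NP}=\mathrm{PSPACE}$, finiteness is not characterized by a list of forbidden subgraphs recognizable in polynomial time. We do not determine the exact complexity of the problem, nor whether finite dimension implies a polynomial identity, as it does for oriented graphs \cite{mo1}.

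Our approach combines the cancellations of \cite{mo2,ad2} with the elementary conjugations of simple reflections studied by Deodhar \cite{deo}. The name \emph{ribbon} for their products comes from the theory of Artin groups, see \cite{paris}. The automaton property rests on the small roots of Brink and Howlett \cite{bh}. The path counting and the insertion process in Section~\ref{secmain} are adapted from \cite{wi}.

\section{Preliminaries}

A word over $V$ is \emph{geodesic} if no shorter word represents the same element of $\HK_\Theta$. Deleting vertices or connections of $\Theta$, or orienting edges, gives a quotient of $\HK_\Theta$, in which deleted vertices map to $1$. Reversing all arrows and reading words backwards preserves the relations, so every notion and statement below has a \emph{mirror} version.

The \emph{braid moves} are $xy\leftrightarrow yx$ for $x\perp y$ and $xyx\leftrightarrow yxy$ for $x\sim y$. Let $\equiv_L$ be the congruence on words generated by the braid moves, the relations $x^2=x$, and the relations $xzx=zx$ for $z\to x$. Let $\equiv_R$ be its mirror version. Together they define $\HK_\Theta$.

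Let $W$ be the Coxeter group on $V$ in which $xy$ has order $2$, $3$ or $\infty$ according as $x,y$ are unconnected, joined by an edge or joined by an arrow. The term \emph{reduced} and the length $\ell$ refer to $W$. We write $w=u\cdot v$ if $w=uv$ and $\ell(w)=\ell(u)+\ell(v)$, and then call $u$ a \emph{prefix} of $w$. Put
\[
D(w)=\{x\in V:\ell(xw)<\ell(w)\},\qquad K(u)=\{v\in W:\ell(uv)=\ell(u)+\ell(v)\}.
\]
The subgroup generated by $J\subseteq V$ is denoted by $W_J$. The group $W$ acts on the lattice with basis $(\alpha_x)_{x\in V}$ by $x\beta=\beta-(\beta,\alpha_x)\alpha_x$. Here $(\alpha_x,\alpha_x)=2$, and $(\alpha_x,\alpha_y)=0,-1,-2$ in the three cases above. The height $\hgt\beta$ is the sum of the coordinates of $\beta$. The $k$-th letter of a reduced word $s_1\cdots s_n$ has the \emph{label} $s_1\cdots s_{k-1}\alpha_{s_k}$. We use the following standard facts, see \cite{bb}.

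\begin{itemize}
\item[(C1)] The reduced words of an element are related by braid moves. A word that is not reduced can be transformed by braid moves into one with a factor $xx$.
\item[(C2)] The labels of a reduced word of $w$ are distinct and are exactly the positive roots $\beta$ with $w^{-1}\beta<0$. No two of them have product $\le-2$. We have $x\in D(w)$ if and only if $\alpha_x$ is a label, and deleting the letter with this label leaves a reduced word of $xw$. A braid move reverses the order of the labels in the factor it changes. In a factor $xyx$ with $x\sim y$, the middle label is the sum of the other two.
\item[(C3)] If $x\ne y$ lie in $D(w)$, then either $x\perp y$ and $w=xy\cdot w'$, or $x\sim y$ and $w=xyx\cdot w'$. In particular $x\in D(yw)$.
\item[(C4)] (\cite{bh}; \cite[Sections 4.7, 4.8]{bb}.) Let $\Sigma$ be the least set containing all $\alpha_x$ and such that $\beta\in\Sigma$ and $|(\beta,\alpha_x)|\le1$ imply $x\beta\in\Sigma$. Its elements, the \emph{small} roots, are positive and finite in number. There are at most $2^{|\Sigma|}$ different sets $K(u)$. The lexicographically first reduced words of the elements of $W$ form a regular language, whose automaton can be constructed from $\Sigma$.
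\end{itemize}

Fix a degree-lexicographic order on words. A word is \emph{normal} if it is the least word representing its element of $\HK_\Theta$. The algebra $A_\Theta$ is \emph{automaton} if the normal words form a regular language. In that case the growth series is rational, and the following alternative holds for the minimal automaton with its rejecting state removed \cite{ufn}. If two different cycles share a state, then the monoid has a free submonoid of rank $2$. Otherwise $\GKdim A_\Theta$ is the largest number of cycles met by one path.

\section{Geodesic words}

We first describe when a letter is absorbed by the word that follows it.

\begin{defi}
A \emph{step from $x$} is either a letter $z$ with $z\perp x$ or $z\to x$, which is said to end at $x$, or a word $yx$ with $y\sim x$, which is said to end at $y$. A \emph{ribbon from $x$ to $x'$} is a possibly empty concatenation of consecutive steps leading from $x$ to $x'$. An \emph{$x$-word} is a word $r\,x'v$, where $r$ is a ribbon from $x$ to $x'$ and $v$ is arbitrary. For $w\in W$, let $L(w)$ be the set of all $x$ such that some reduced word of $w$ is an $x$-word. The mirror version of $L(w)$ is denoted by $R(w)$.
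\end{defi}

Clearly $D(w)\subseteq L(w)$. If $e$ is a step from $x$ to $x'$, then $xex'\equiv_L ex'$. Induction on the number of steps gives
\begin{equation}\label{absorb}
xa\equiv_L a\quad\text{for every $x$-word }a.
\end{equation}

\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] If $w=y\cdot w'$, $x\in L(w)$ and $x\ne y$, then $x\in L(w')$ and there is no arrow $x\to y$.
\item[(b)] If $e$ is a step from $x$ to $x'$ and $w=e\cdot w'$, then $x\in L(w)$ if and only if $x'\in L(w')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a reduced $x$-word $e_1\cdots e_kx_kv$ of $w$, where $e_i$ is a step from $x_{i-1}$ to $x_i$ and $x_0=x$. Put $\mu_i=e_1\cdots e_i\alpha_{x_i}$. If $e_i$ is a letter with $e_i\to x_i$, then $\mu_i-\mu_{i-1}$ is twice a label. In the other cases $\mu_i=\mu_{i-1}$. So all $\mu_i$ have a positive coefficient at $\alpha_x$. The label of the displayed letter $x_k$ is $\mu_k$. The label of the second letter of a two-letter step $e_i$ is $\mu_{i-1}$ plus the label of the first. None of these labels is $\alpha_y$. Hence $\alpha_y$ labels a letter of $v$, a one-letter step, or the first letter of a two-letter step. Deleting it leaves an $x$-word, so $x\in L(w')$ by (C2).

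Suppose that $x\to y$. No letter preceding the first $x$ in our word equals $y$. By (C3), removing these letters one at a time keeps $y$ in $D$. We reach an element with both $x$ and $y$ in $D$, contrary to (C3).

(b) The ``if'' part is trivial, and for one-letter steps the converse follows from (a). Let $e=yx$ and $x\in L(w)$. We prove $y\in L(w')$ by induction on $\ell(w)$. If $x\in D(w)$, then $y\in D(w')$ by (C3). Otherwise a reduced $x$-word of $w$ begins with a step $f$, and we may assume $f\ne e$. The factorizations below come from repeated use of (C3).

Suppose that $f$ is a letter $z$. Then $z\in D(xw')$, so $z\perp x$. If $z\perp y$, then $w'=z\cdot w''$ and $zw=yx\cdot w''$. Induction gives $y\in L(w'')$, so $y\in L(w')$. If $z\sim y$, then
\[
zw=yx\cdot zy\cdot w'',\qquad w'=zy\cdot x\cdot w''
\]
for some $w''$. Since $x\in L(zw)$, induction gives $y\in L(zyw'')$ and then $z\in L(w'')$. Thus $z\in L(xw'')$ and $y\in L(w')$.

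Suppose that $f=zx$ with $z\ne y$. Then $\alpha_y$ and $\alpha_x+\alpha_z$ are labels, so $z\perp y$ by (C2). It follows that
\[
w=zx\cdot y\cdot xz\cdot w'',\qquad w'=z\cdot xy\cdot w''
\]
for some $w''$, and $z\in L(yxzw'')$. By (a) and induction, $x\in L(w'')$. Thus $y\in L(xyw'')$ and $y\in L(w')$.
\end{proof}

For $g\in W$ put $\lambda_x(g)=g$ if $x\in L(g)$, and $\lambda_x(g)=x\cdot g$ otherwise. For a word $a=s_1\cdots s_n$ put $\lambda(a)=\lambda_{s_1}\cdots\lambda_{s_n}(1)\in W$. Let $\rho(a)$ be the mirror version.

\begin{lemma}\label{lambda}
A word $a$ is $\equiv_L$-equivalent to the reduced words of $\lambda(a)$, and $a\equiv_Lb$ implies $\lambda(a)=\lambda(b)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{absorb} and (C1). For the second we check that the maps $\lambda_x$ satisfy the relations defining $\equiv_L$. We always have $x\in L(\lambda_xg)$, so $\lambda_x^2=\lambda_x$. If $z\perp x$ or $z\to x$, then $x\in L(\lambda_zg)$ if and only if $x\in L(g)$, by Lemma~\ref{local}(b). This gives $\lambda_x\lambda_z\lambda_x=\lambda_z\lambda_x$, and also $\lambda_x\lambda_z=\lambda_z\lambda_x$ when $z\perp x$.

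Let $x\sim y$. If $x,y\notin L(g)$, then Lemma~\ref{local} gives $x\notin L(yg)$ and $y\notin L(xyg)$. So $\lambda_y\lambda_x\lambda_yg=yxyg$, and symmetrically $\lambda_x\lambda_y\lambda_xg=xyxg$. Otherwise we may assume $x\in L(g)$, and we must show that $y\in L(\lambda_x\lambda_yg)$. This is clear if $y\in L(g)$ or $x\in L(\lambda_yg)$. In the remaining case $\lambda_x\lambda_yg=xy\cdot g$, and $xy$ is a step from $y$ to $x$.
\end{proof}

Call a word $a=s_1\cdots s_n$ \emph{irredundant} if
\[
s_i\notin L(s_{i+1}\cdots s_n)\quad\text{and}\quad s_i\notin R(s_1\cdots s_{i-1})\qquad\text{for all }i.
\]
Such a word is reduced, because $D\subseteq L$. An equivalent condition is that $\lambda(a)$ and $\rho(a)$ both have length $n$, so irredundancy is preserved by braid moves.

\begin{theorem}\label{nf}
Let $\Theta$ be a finite mixed graph. A word is geodesic if and only if it is irredundant. Two geodesic words represent the same element of $\HK_\Theta$ if and only if they are related by braid moves.
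\end{theorem}

\begin{proof}
By induction on length we construct a map $\nu$ from words to $W$, constant under braid moves, such that
\begin{equation}\label{nu}
\nu(a)=\nu(\lambda(a))=\nu(\rho(a)),\qquad \nu(a)=a\ \text{ if $a$ is irredundant}.
\end{equation}
Here an element of $W$ stands for any of its reduced words. This proves the theorem. Indeed, $\nu$ is constant on the classes of $\HK_\Theta$ by Lemma~\ref{lambda}, and $\ell(\nu(a))$ is at most the length of $a$, with equality exactly for irredundant words.

Conditions \eqref{nu} define $\nu(a)$ unambiguously unless both $\lambda(a)$ and $\rho(a)$ are shorter than $a$. In that case it suffices to find words $a_1,a_2,a_3$ shorter than $a$ with
\[
a\equiv_La_1\equiv_Ra_3\equiv_La_2\equiv_Ra,
\]
because then $\nu(\lambda(a))=\nu(a_1)=\nu(a_3)=\nu(a_2)=\nu(\rho(a))$ by induction. If $a$ is not reduced, (C1) gives such words with $a_1=a_2=a_3$. So let $a$ be a reduced word of $w$.

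Call a label \emph{right redundant} in a reduced word of $w$ if the letter carrying it belongs to $R$ of the part to its left. Let $\beta$ have least height among the labels that are right redundant in some reduced word of $w$. Consider a word in which $\beta$ is right redundant. Suppose that $\beta$ labels the middle letter of the displayed $xyx$ in a beginning $u\,xyx$ of this word, where $x\sim y$. Then $y\in R(ux)$, so $y\in R(u)$ by the mirror version of Lemma~\ref{local}(a). The label $u\alpha_y$ is then right redundant in $u\,yxy\cdots$ and has smaller height, a contradiction. In any other position $\beta$ stays right redundant after a braid move, by the mirror version of Lemma~\ref{local}(b).

Hence $\beta$ is right redundant in all reduced words of $w$ and never labels the middle letter of a braid move. Let $a^\beta$ be $a$ with the letter labelled $\beta$ deleted. Then $a\equiv_Ra^\beta$, and up to braid moves $a^\beta$ does not depend on the reduced word $a$. The mirror argument gives a left redundant label $\gamma$ with the analogous properties, so $a\equiv_La^\gamma$.

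If $\beta=\gamma$, we are done. Otherwise let $a^{\beta\gamma}$ be $a$ with both letters deleted. It remains to show, for a suitable choice of $a$, that
\begin{equation}\label{diamond}
a^\gamma\equiv_Ra^{\beta\gamma}\equiv_La^\beta .
\end{equation}
This is clear if $\beta$ precedes $\gamma$ in some reduced word of $w$. Assume that it never does. Then no braid move involves both labels, so $a^{\beta\gamma}$ is also independent of $a$ up to braid moves. By symmetry we need only prove the second equivalence in \eqref{diamond}, and for this we may choose $a$ freely.

Take $a=u\,x\,r\,x'v$, where the displayed $x$ has label $\gamma$ and $r$ is a ribbon from $x$ to $x'$. Suppose that $\beta$ labels a letter of $v$, a one-letter step, or the first letter of a two-letter step. Then in $a^\beta$ this $x$ is still followed by an $x$-word, and \eqref{absorb} applies.

Otherwise $r$ begins with a ribbon $r_1$ from $x$ to some $x_1$, which is followed in $a$ by $x_1$ or by $yx_1$ with $y\sim x_1$, and $\beta$ labels this $x_1$. In both cases $x_1\in R(uxr_1)$; in the second we use the mirror version of Lemma~\ref{local}(a). Apply the mirror version of Lemma~\ref{local} to the steps of $r_1$, from right to left. It shows that none of them is a letter with an arrow to the current vertex. So braid moves turn $xr_1$ into $r_1x_1$, with the last letter labelled $\gamma$. We obtain a reduced word with a factor $x_1x_1$, or with a factor $x_1yx_1$ carrying both $\gamma$ and $\beta$. Both are impossible.
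\end{proof}

Since braid classes are finite, Theorem~\ref{nf} solves the word problem in $\HK_\Theta$.

\section{The automaton property}

Let $W^\circ$ be the Coxeter group of $\Theta$ with all arrows erased. It is a quotient of $W$, and we denote the resulting second action of $W$ on the lattice by $w\circ\beta$. Let $H$ bound the heights of the small roots of $W$ and of $W^\circ$.

\begin{lemma}\label{tame}
Let $s_1\cdots s_n$ be a reduced word of $w$. Assume that either $x\in D(w)$ and $\beta_k=s_k\cdots s_1\alpha_x$, or $x\in L(w)$ and $\beta_k=s_k\cdots s_1\circ\alpha_x$. Then, for the corresponding form, there is $j$ with $\beta_{j-1}=\alpha_{s_j}$ and $|(\beta_{k-1},\alpha_{s_k})|\le1$ for $k<j$. In particular $\beta_0,\dots,\beta_{j-1}$ are small and $\beta_j<0$.
\end{lemma}

\begin{proof}
The claim holds for a word beginning with $x$ in the first case, and for an $x$-word in the second. We check that it survives a braid move. A move after position $j$ is irrelevant. A move before position $j$ only reverses the order of the two or three products involved. If the move involves position $j$, then the root entering the factor is a positive root of the corresponding system $A_1\times A_1$ or $A_2$. It is therefore made negative inside the new factor too. The preceding products in that factor are products of distinct positive roots of this system, so they lie in $\{0,\pm1\}$.
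\end{proof}

\begin{lemma}\label{exch}
Let $v\in K(u)$ and $x\in D(uv)\setminus D(u)$. Then $xuv=u\cdot v'$, where $v=(u^{-1}xu)v'$ and $\ell(v')=\ell(v)-1$. For every prefix $p$ of $u$, the root $p^{-1}\alpha_x$ is small and equals $p^{-1}\circ\alpha_x$.
\end{lemma}

\begin{proof}
The first claim follows from (C2). Apply the first case of Lemma~\ref{tame} to a reduced word of $uv$ passing through $p$ and $u$. Then $j>\ell(u)$, which gives smallness. We show by induction on $k<j$ that the two actions give the same $\beta_k$, and that no arrow joins two vertices of its support. A letter $s$ joined by an arrow to this support lies outside it, so $(\beta_k,\alpha_s)\le-2$. Thus $s_{k+1}$ is not such a letter when $k+1<j$, and the induction proceeds.
\end{proof}

\begin{lemma}\label{dickson}
Let $U$ be the set of $u\in W$ such that $\hgt(p^{-1}\alpha_t)\ge-H$ for all prefixes $p$ of $u$ and all $t\in V$. Then $U$ is finite.
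\end{lemma}

\begin{proof}
Otherwise Dickson's lemma gives distinct $u_1,u_2,\ldots\in U$ such that each sequence $(\hgt(u_i^{-1}\alpha_t))_i$ is non-decreasing. The same then holds for every positive root in place of $\alpha_t$. So the sets of labels of the $u_i$ form a strictly decreasing infinite chain of finite sets, which is absurd.
\end{proof}

The key point is that only finitely much information about $u$ is needed to decide whether $x\in L(u\cdot v)$. Put
\[
F(x,u)=\{v\in K(u):x\in L(uv)\}.
\]

\begin{lemma}\label{finite}
There are only finitely many different sets $F(x,u)$.
\end{lemma}

\begin{proof}
Let $\delta(x,u)$ be the largest height of $p^{-1}\circ\alpha_x$, taken over the prefixes $p$ of $u$ that have a reduced word $s_1\cdots s_k$ with $s_i\cdots s_1\circ\alpha_x>0$ for all $i\le k$. Then $\delta(x,u)\ge1$. If $F(x,u)\neq\emptyset$, then $\delta(x,u)\le H$ by Lemma~\ref{tame}. We show by induction on $d$ that the pairs with $\delta(x,u)\le d$ give finitely many sets.

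If $u=r\cdot u_0$ for a ribbon $r$ from $x$ to $x_0$, then $F(x,u)=K(u)\cap F(x_0,u_0)$ by Lemma~\ref{local}(b), and $\delta(x_0,u_0)\le\delta(x,u)$. By (C4) we may therefore assume that no step from $x$ is a prefix of $u$. If $x\in D(u)$, then $F(x,u)=K(u)$. So we also assume that $x\notin D(u)$, $F(x,u)\ne\emptyset$ and $u\notin U$. In view of Lemma~\ref{local}(a),
\begin{equation}\label{stuck}
t\sim x\quad\text{and}\quad x\notin D(tu)\qquad\text{for every }t\in D(u).
\end{equation}

We claim that
\begin{equation}\label{nox}
x\notin D(uv)\qquad\text{for every }v\in K(u).
\end{equation}
Otherwise $p^{-1}\alpha_x$ is small for every prefix $p$ of $u$, by Lemma~\ref{exch}. If $t\notin D(p)$, then $p^{-1}\alpha_t>0$. If $t\in D(p)$, then \eqref{stuck} gives $p^{-1}(\alpha_x+\alpha_t)=(tp)^{-1}\alpha_x>0$, so $\hgt(p^{-1}\alpha_t)>-H$. Thus $u\in U$, a contradiction.

Let $T$ be the set of reflections $u^{-1}zu$, where $z$ is a one-letter step from $x$ and $u^{-1}\alpha_z$ is small. Let $Y$ be the set of pairs $(u'^{-1}xu',\,F(y,u'))$, where $u=y\cdot u'$, the root $u'^{-1}\alpha_x$ is small, and $\delta(y,u')<\delta(x,u)$. By (C4) and induction, there are finitely many possibilities for $(K(u),T,Y)$. We finish by showing that $F(x,u)$ consists of the $v\in K(u)$ that can be written as
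\begin{equation}\label{shape}
v=\tau_1\cdots\tau_m\sigma v',\quad \tau_i\in T,\quad(\sigma,F')\in Y,\quad v'\in F',\quad\ell(v)=\ell(v')+m+1.
\end{equation}

If $v\in K(u)$ has this form, then $uv=z_1\cdots z_m\,yx\,u'v'$ with one-letter steps $z_i$. The lengths add up and $y\in L(u'v')$, so $x\in L(uv)$.

Conversely, let $v\in F(x,u)$. Take a reduced $x$-word of $uv$, and let $z_1,\dots,z_m$ be its initial one-letter steps. They do not lie in $D(u)$. Applying Lemma~\ref{exch} $m$ times gives $z_m\cdots z_1uv=u\cdot v_1$, with $v=\tau_1\cdots\tau_mv_1$ and $\tau_i\in T$. By \eqref{nox} the $x$-word continues with a step $yx$. If $y\notin D(u)$, then $yuv_1=u\cdot v_2$ and $x\in D(uv_2)$, contrary to \eqref{nox}. So $u=y\cdot u'$, and $x\in D(u'v_1)\setminus D(u')$ by \eqref{stuck}. Lemma~\ref{exch} gives $v_1=\sigma v'$, where $\sigma=u'^{-1}xu'$ is the reflection in a small root and $v'\in F(y,u')$. For every prefix $p$ of $u'$ we have
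\[
(yp)^{-1}\circ\alpha_x=p^{-1}\circ\alpha_x+p^{-1}\circ\alpha_y ,
\]
and the first summand is positive by Lemma~\ref{exch}. Hence $\delta(y,u')<\delta(x,u)$, and \eqref{shape} holds.
\end{proof}

\begin{theorem}\label{aut}
Let $\Theta$ be a finite mixed graph. The geodesic words form a regular language, and $A_\Theta$ is an automaton algebra with respect to every degree-lexicographic order. The automata can be constructed from $\Theta$. Consequently, the growth series is rational, and either $\HK_\Theta$ has a free submonoid of rank $2$ or $\GKdim A_\Theta$ is an integer. There is an algorithm that computes $\GKdim A_\Theta$, and in particular decides whether $\HK_\Theta$ is finite.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the language of words $s_1\cdots s_n$ with $s_i\notin L(s_{i+1}\cdots s_n)$ for all $i$. For $a=s_1\cdots s_n$, we have $ab\in\mathcal L$ if and only if $a,b\in\mathcal L$ and $b\notin F(s_i,s_{i+1}\cdots s_n)$ for all $i$. This is seen by checking the letters of $a$ from right to left. By Lemma~\ref{finite} and the Myhill--Nerode theorem, $\mathcal L$ is regular. So is its mirror version, and by Theorem~\ref{nf} their intersection is the set of geodesic words. By the same theorem, the normal words are the geodesic words that are lexicographically first among the reduced words of their element of $W$. They form a regular language by (C4).

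The small roots can be listed, and so can $U$, which is finite and closed under prefixes. Hence the proof of Lemma~\ref{finite} gives a computable bound on the number of states needed for $\mathcal L$. As membership in $\mathcal L$ is decidable, its minimal automaton can be found by testing words of bounded length. The remaining claims follow from the alternative recalled in Section~2.
\end{proof}

\section{The main result}\label{secmain}

A \emph{path} in $\Theta$ may traverse an edge in either direction and an arrow in its own direction. Strong components are defined by such paths. A vertex forming a component by itself is \emph{single}, and the other components are \emph{large}. We call a large component $C$ \emph{basic} in the following two cases.
\begin{itemize}
\item $C$ is an extended Dynkin diagram $\widetilde A_n$ $(n\ge2)$, $\widetilde D_n$ or $\widetilde E_n$, with no arrows. Put $d(C)=|C|-1$.
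\item $C$ is a \emph{mixed cycle}. This means that its vertices are $x_1,\dots,x_n$ with $n\ge3$, that for each $i$ modulo $n$ either $x_i\sim x_{i+1}$ or $x_i\to x_{i+1}$, that there are no other connections, and that at least one arrow occurs. Put $d(C)=1$.
\end{itemize}

\begin{lemma}\label{crit}
Suppose that, for each large component $C$, the letters of a word $a$ that lie in $C$ form a geodesic word of $\HK_C$. Suppose also that an in-neighbour and an out-neighbour of $x$ occur between any two occurrences of a single vertex $x$. Then $a$ is geodesic.
\end{lemma}

\begin{proof}
By Theorem~\ref{nf} and symmetry, it suffices to show that $x\notin L(b)$ whenever $a$ ends with $xb$ and $b$ is reduced. If $x$ lies in a large component $C$, this follows by projecting \eqref{absorb} to $\HK_C$. Let $x$ be single and occur in $b$. Then the first $x$ in $b$ is preceded by an out-neighbour of $x$. Braid moves preserve this property, since $x$ takes part only in commutations. No $x$-word has it.
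\end{proof}

\begin{lemma}\label{basic}
Let $C$ be basic. Then $\HK_C$ has $O(m^{d(C)})$ elements of length at most $m$. Moreover, $W_C$ contains a free commutative submonoid $M_C$ of rank $d(C)$ with the following properties. The length is additive on $M_C$, the reduced words of its elements are geodesic, and $g^{-1}g'\notin W_J$ for all distinct $g,g'\in M_C$ and all $J\subsetneq C$.
\end{lemma}

\begin{proof}
For an extended Dynkin diagram, $W_C$ is an affine Weyl group of rank $d(C)$, its reduced words are geodesic, and the groups $W_J$ are finite. Let $M_C$ be generated by $d(C)$ independent dominant translations.

For a mixed cycle, let $M_C$ be generated by $c=x_1\cdots x_n$. The powers of $c$ are irredundant for the oriented cycle, hence geodesic for $C$. It remains to bound the growth. Fix $i$ with $x_i\to x_{i+1}$. The monoid $\HK_C$ is a quotient of the $0$-Hecke monoid of type $\widetilde A_{n-1}$. So each geodesic word is a reduced word of an affine permutation $w$, no reduced word of which has the factor $x_ix_{i+1}x_i$. It suffices to count such $w$.

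Place particles at the positions $a\in\mathbb Z/n$, and give the particle at $a$ the value $w(a)-a$. The values determine $w$, have sum $0$, and are bounded in modulus by the length of $w$. Right multiplication by $x_a$ interchanges the particles at $a$ and $a+1$ and changes their values by $1$. It shortens $w$ if the left value exceeds the right one by more than $1$.

Put $N=2n^2$, and suppose that the sorted list of values has two gaps larger than $2N+1$. They divide the particles into fast, medium and slow ones, in decreasing order of value. Any $N$ successive interchanges, each moving a particle rightwards past a particle of a slower class, all shorten $w$. Choose a medium particle $P$ and a slow particle $Q$ such that only fast ones lie between them, going right from $P$. Move $Q$ left until it is next to $P$. Now repeatedly bring the nearest fast particle on the left of $P$ up to $P$, and move it past $P$ and $Q$. Each repetition shifts the pair $PQ$ one place to the left. Within $n$ repetitions we find a fast, a medium and a slow particle at $i,i+1,i+2$, and we then apply $x_ix_{i+1}x_i$. At most $N$ interchanges were used, so $w$ has a reduced word with the forbidden factor.

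Thus there is at most one such gap. Since the values sum to $0$, they are determined by the largest one and a bounded amount of further data. This gives $O(m)$ elements.
\end{proof}

For the rest of this section we assume that \emph{no large component of $\Theta$ is a Dynkin diagram}, that is, an unoriented graph of type $A$, $D$ or $E$.

\begin{lemma}\label{exp}
If some large component is not basic, or if two large components are connected by a path, then $\HK_\Theta$ has exponential growth.
\end{lemma}

\begin{proof}
Let $C$ be large and not basic. If $C$ has no arrows, then $W_C$ is irreducible and neither finite nor affine, so it has exponential growth \cite{harpe,terragni}. Otherwise an arrow of $C$ lies on a mixed cycle $Z$, and $C\ne Z$. So either $Z$ has a chord, or some path leaves $Z$ and returns to it through distinct new vertices. Unless this path goes out and back along one edge, deleting and orienting connections gives two different oriented cycles with a common vertex. Then Theorem~\ref{known} applies.

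In the remaining case we may pass to the oriented cycle $x_1\to\dots\to x_n\to x_1$ with one additional edge $x_1\sim y$. With $c=x_1\cdots x_n$, consider the words $c^{m_1}yc^{m_2}y\cdots c^{m_k}y$, where $m_i\in\{2,3\}$. Commutations never produce $x_1yx_1$ or $yx_1y$ in them, so they are the only braid moves available. Hence the numbers $m_i$ are invariant. No letter of the cycle is redundant, as the projection to the cycle shows. No letter $y$ is redundant, because a $y$-word has at most one $x_1$ before its first $y$. By Theorem~\ref{nf} these words represent $2^k$ different elements.

Now let all large components be basic. Take a shortest path between two of them, leading from $x\in C$ through single vertices $y_1,\dots,y_m$ $(m\ge0)$ to $C'$. Let $y$ be its second vertex. Choose $1\neq g\in M_C$ and $1\ne g'\in M_{C'}$, and put $b=y_1\cdots y_mg'$. The words $g^{m_1}b\cdots g^{m_k}b$ with $m_i\in\{1,2\}$ are geodesic by Lemma~\ref{crit}. Since $x\to y$, the group $W$ is the amalgamated product of $W_{V\setminus\{y\}}$ and $W_{V\setminus\{x\}}$ over $W_{V\setminus\{x,y\}}$. The elements $g,g^2$ lie in the first factor, $b$ lies in the second, and none of them lies in the amalgamated subgroup. So the $2^k$ words are distinct in $W$, and hence in $\HK_\Theta$.
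\end{proof}

Assume now that the large components $C_1,\dots,C_k$ are basic and that no two are connected by a path. Let $V^+$ be the set of single vertices reachable from a large component, and $V^-$ the set of those from which one is reachable. These sets are disjoint. Let $k_x$ be the number of paths of length $\ge0$ that start at $x$ if $x\in V^+$, and that end at $x$ if $x\in V^-$. Let $\mathcal A_j\subseteq V^+\cup V^-$ be the set of vertices outside $C_j$ that are joined to $C_j$ by an arrow. Put
\[
n_j=1+\sum_{x\in\mathcal A_j}k_x .
\]

\begin{lemma}\label{upper}
$\GKdim A_\Theta\le\sum_jd(C_j)\,n_j$.
\end{lemma}

\begin{proof}
Let $x$ be a single vertex outside $V^-$. All vertices reachable from $x$ are single and outside $V^-$. In a geodesic word, any two occurrences of $x$ are separated by an out-neighbour of $x$, by \eqref{absorb}. By induction on the longest path from $x$, the number of occurrences of $x$ is at most the number of paths starting at $x$. The mirror bound holds for $x\in V^-$.

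So a geodesic word has boundedly many single letters, and at most $n_j-1$ letters from $\mathcal A_j$. The letters of $C_j$ commute with all letters outside $C_j\cup\mathcal A_j$. Hence an element is determined by its sequence of single letters together with, for each $j$, at most $n_j$ elements of $\HK_{C_j}$. Now apply Lemma~\ref{basic}.
\end{proof}

\begin{lemma}\label{lower}
$\GKdim A_\Theta\ge\sum_jd(C_j)\,n_j$.
\end{lemma}

\begin{proof}
Starting from the empty word, insert the vertices of $V^+$ one at a time, treating each vertex later than its out-neighbours. A vertex $y$ is placed at the beginning and directly after every occurrence of an out-neighbour. It then occurs $1+\sum_{y\to z}k_z=k_y$ times. Build a word on $V^-$ in the same way, using in-neighbours, and concatenate the two words. Finally, for each $j$, insert reduced words of arbitrary elements of $M_{C_j}\setminus\{1\}$ at the beginning and directly after every letter of $\mathcal A_j$. We call these $n_j$ elements the \emph{blocks} of $C_j$. Each of them involves all letters of $C_j$.

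Two occurrences of $y\in V^+$ are separated by an out-neighbour by construction. They are also separated by an in-neighbour, because $y$ has one in $V^+$ or in some $C_j$, and it was inserted after each $y$. The same argument works for $V^-$. So the word is geodesic by Lemmas~\ref{crit} and~\ref{basic}.

We claim that its class under braid moves determines the blocks. Deleting the letters outside $C_j$ defines a homomorphism $W\to W_{C_j}$. Let $x\in\mathcal A_j$ and $J=\{z\in C_j:z\perp x\}\subsetneq C_j$. Consider the image in $W_{C_j}$ of the part of the word preceding the $i$-th occurrence of $x$. Since $x$ takes part only in commutations, braid moves change this image only by right multiplication by $W_J$. The image is the product of the preceding blocks of $C_j$, so this product is determined, by Lemma~\ref{basic}. The product of all blocks of $C_j$ is determined as well, and the claim follows.

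By Theorem~\ref{nf}, different choices of blocks give different elements. The number of choices of total length at most $m$ grows like $m^{\sum_jd(C_j)n_j}$.
\end{proof}

Lemmas~\ref{exp}, \ref{upper} and~\ref{lower} combine to give the following.

\begin{theorem}\label{main}
Let $\Theta$ be a finite mixed graph whose strong components with more than one vertex are $C_1,\dots,C_k$ $(k\ge0)$, and assume that none of them is a Dynkin diagram. Then $\GKdim A_\Theta<\infty$ if and only if each $C_j$ is an extended Dynkin diagram or a mixed cycle, and no two of them are connected by a path. In this case
\[
\GKdim A_\Theta=\sum_{j=1}^kd(C_j)\Bigl(1+\sum_{x\in\mathcal A_j}k_x\Bigr),
\]
where $d(C_j)=|C_j|-1$ for an extended Dynkin diagram and $d(C_j)=1$ for a mixed cycle.
\end{theorem}

Every oriented graph satisfies the hypothesis, and for such graphs the formula is that of Theorem~\ref{known}.

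\section{Components of Dynkin type}

We now show that graphs whose large components are single edges can simulate computations. We use the problem of \emph{periodic satisfiability}. Its input is a formula $\varphi(a,a')$ in conjunctive normal form, in two copies of a finite set of Boolean variables. The question is whether there is an infinite sequence of assignments $(a_n)$ such that $\varphi(a_n,a_{n+1})$ holds for all $n$. This problem is PSPACE-complete \cite{orlin}. If such a sequence exists, then so does a periodic one indexed by $\mathbb Z$.

Let $G$ be an auxiliary unoriented graph. Some of its vertices are grouped into \emph{pairs} $\{q,\bar q\}$ of non-adjacent vertices. Each remaining vertex $r$ is a \emph{follower}, and has a distinguished neighbour $\pi(r)$ that belongs to a pair. A \emph{chain} in a word over the vertices of $G$ is a subsequence in which consecutive letters are adjacent in $G$. A \emph{schedule} is a two-sided infinite word with the following properties.
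\begin{itemize}
\item[(S1)] Two successive occurrences of letters from one pair are different letters and are the ends of a chain.
\item[(S2)] The letter $\pi(r)$ occurs between any two occurrences of a follower $r$.
\end{itemize}
Define a mixed graph $\Theta(G)$ as follows. Take the vertices of $G$, with edges $q\sim\bar q$ and arrows $\pi(r)\to r$. For each edge $e$ of $G$ add two vertices $e'\sim e''$, with arrows from both ends of $e$ to both $e'$ and $e''$. All large components of $\Theta(G)$ are of type $A_2$.

\begin{lemma}\label{sched}
\begin{itemize}
\item[(a)] In a finite factor of a schedule, insert after each letter $p$ one of $e',e''$ for every edge $e$ at $p$, using $e'$ and $e''$ alternately. The resulting word is geodesic for $\Theta(G)$, and the only braid moves in its class are commutations.
\item[(b)] If $\HK_{\Theta(G)}$ is infinite, then $G$ has a periodic schedule.
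\end{itemize}
\end{lemma}

\begin{proof}
Order the positions of a word by the transitive closure $\prec$ of the relation ``$i<j$, and the letters at $i,j$ are equal or connected in $\Theta(G)$''. Call two positions $i\prec j$ \emph{separated} if a third lies between them in this order. They can be made neighbours by commutations if and only if they are not separated.

(a) The two letters of each edge of $\Theta(G)$ alternate, and their successive occurrences are separated. For $q,\bar q$ this follows from (S1), and for $e',e''$ an end of $e$ lies between them. So no word in the commutation class contains a factor $xy$ with $x\sim y$. Thus no other braid moves and no two-letter steps occur. Two occurrences of a letter $x$ have between them either its partner in an edge or, if $x$ is a follower, both an in-neighbour and an out-neighbour. Hence the word is irredundant.

(b) By Theorem~\ref{aut} and the pumping lemma, all powers of some non-empty word $w$ are geodesic. Consider $\cdots www\cdots$. It satisfies (S2), since $\pi(r)$ is the only in-neighbour of $r$. No arrow ends in a pair $\{q,\bar q\}$. So $quq\equiv_Rqu$ if $u$ avoids the pair, and therefore $q$ and $\bar q$ alternate. If successive letters $q,\bar q$ were not separated, commutations would give a factor $\bar q\,u\,q\bar q\,u'q$ with $u,u'$ avoiding the pair. Its last letter could be removed by the mirror version of \eqref{absorb}. So these letters are separated. Symmetrically, $e'$ and $e''$ alternate and their successive occurrences are separated. In particular, $w$ contains a vertex of $G$.

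Join successive letters $q,\bar q$ by a sequence of positions that is saturated for $\prec$. By the above, consecutive letters in this sequence are joined by arrows. Omitting the letters $e',e''$ and repetitions leaves a chain in $G$. So the letters of $G$ in $\cdots www\cdots$ form a schedule.
\end{proof}

We now build $G$ from $\varphi$. The followers are $z$ and, for each literal $l$, two vertices $X_l,Y_l$, with
\[
\pi(z)=\pi(X_l)=s,\qquad\pi(Y_l)=h .
\]
We introduce the following \emph{tests}, which are ordered pairs $(A,B)$ of sets of vertices.
\begin{itemize}
\item For each clause there is a test $(S,\{h\})$. Here $S$ consists of the $Y_l$ for the literals $l$ of the clause that refer to $a$, and the $X_l$ for those that refer to $a'$.
\item For each variable $v$ there are four tests $(\{h\},\{Z_v,Z'_{\neg v}\})$, where $Z,Z'\in\{X,Y\}$.
\end{itemize}
The pairs of $G$ are $\{s,\bar s\}$, $\{t,\bar t\}$, $\{h,\bar h\}$ and, for each test, three further pairs $\{c,\bar c\}$, $\{f,\bar f\}$, $\{g,\bar g\}$. Let $q_1,\dots,q_m$ list $h$ and all the vertices $f$ and $g$. The edges of $G$ are as follows.
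\begin{itemize}
\item There is a path $t,\bar s,\bar q_1,\dots,\bar q_m,\bar t,s$.
\item The vertex $h$ is adjacent to $s$, $t$ and all $X_l,Y_l$. The vertex $s$ is adjacent to $z$ and all $X_l$.
\item For each test $(A,B)$ there are paths $s,f,c$ and $\bar c,g,t$. Moreover, $c$ is adjacent to all of $A$, and $\bar c$ to all of $B$.
\end{itemize}

\begin{lemma}\label{sound}
If $G$ has a periodic schedule, then $\varphi$ is periodically satisfiable.
\end{lemma}

\begin{proof}
Call $s,t,\bar s,\bar t$ the \emph{clock letters}. A chain between $q_i$ and $\bar q_i$ contains both $s,\bar t$ or both $t,\bar s$. If no clock letter occurred, then no $q_i$ or $\bar q_i$ would occur, and hence no follower. The remaining letters $c,\bar c$ are pairwise non-adjacent, which contradicts (S1). So a clock letter occurs. Every chain between $s$ and $\bar s$ contains $t$ or $\bar t$, and every chain between $t$ and $\bar t$ contains $s$ or $\bar s$. After reversing the schedule if necessary, the clock letters therefore repeat in the order $s,t,\bar s,\bar t$. A \emph{round} runs from one $s$ to the next, and its \emph{window} is the part between $s$ and $t$.

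The chain from $\bar s$ to the next $s$ avoids $t$, so it visits every $\bar q_i$ before $\bar t$. Fix one such occurrence of $\bar q_i$ in each round. Between two successive fixed occurrences, the clock letters are $\bar t,s,t,\bar s$. Each passage from $\bar q_i$ to $q_i$ or back uses two of them. Consequently $q_i$ occurs exactly once in each round, and it lies on a chain from the $s$ to the $t$ of that round.

We claim that, for each test $(A,B)$, every window contains a letter of $A$ before a letter of $B$. On the chain through $f$, the next two letters must be $c$ and a letter of $A$. On the chain through $g$, the previous two must be a letter of $B$ and $\bar c$. The stretch bounded by these occurrences of $c$ and $\bar c$ contains two successive letters of this pair in the same order. The chain joining them avoids $f$ and $g$, since it contains neither $s$ nor $t$. So it passes through a letter of $A$ next to $c$ and a letter of $B$ next to $\bar c$. If $\bar c$ came first, the window would contain two occurrences of letters of $A$ and two of letters of $B$. This is impossible, because $A$ or $B$ is $\{h\}$. The claim follows.

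Call an occurrence in a window \emph{early} or \emph{late} according as it precedes or follows $h$. The four tests for a variable $v$ show that in round $n$ either both $X_v,Y_v$ or both $X_{\neg v},Y_{\neg v}$ occur late. Choose an assignment $a_n$ such that $X_l$ and $Y_l$ occur late in round $n$ for every literal $l$ that is false in $a_n$. By (S2), for such $l$ the letter $X_l$ does not occur early in round $n$, and $Y_l$ does not occur early in round $n+1$. The clause tests in round $n+1$ now show that $\varphi(a_n,a_{n+1})$ holds.
\end{proof}

\begin{lemma}\label{complete}
If $\varphi$ is periodically satisfiable, then $\HK_{\Theta(G)}$ has exponential growth.
\end{lemma}

\begin{proof}
Let $(a_n)_{n\in\mathbb Z}$ be a solution. Let round $n$ be the word
\[
s\,z^{\varepsilon_n}\,(\text{all }f)\,(\text{all }c)\,E_n\,h\,E'_n\,(\text{all }\bar c)\,(\text{all }g)\;t\,\bar s\,\bar q_1\cdots\bar q_m\,\bar t,
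\]
where $\varepsilon_n\in\{0,1\}$ is arbitrary. Here $E_n$ lists the $X_l$ with $l$ true in $a_n$ and the $Y_l$ with $l$ true in $a_{n-1}$. The word $E'_n$ lists the $X_l$ and $Y_l$ with $l$ false in $a_n$. Property (S2) is immediate.

For each test, every round contains a chain $s,f,c,\dots,\bar c,g,t,\bar s,\bar q_1,\dots,\bar q_m,\bar t$, where the first gap consists of $h$ and one follower. These chains join up across the rounds, which proves (S1). By Lemma~\ref{sched}(a), the first $N$ rounds give $2^N$ geodesic words of length $O(N)$. Since $z$ does not commute with $s$, they represent different elements by Theorem~\ref{nf}.
\end{proof}

The graph $\Theta(G)$ is constructed from $\varphi$ in polynomial time. By Lemmas~\ref{sched}--\ref{complete}, its monoid has exponential growth if $\varphi$ is periodically satisfiable, and is finite otherwise. We have proved the following.

\begin{theorem}\label{hard}
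It is $\mathrm{PSPACE}$-hard to decide whether $\HK_\Theta$ is finite. This remains true for mixed graphs in which every strong component is a single vertex or a single edge, and under the promise that $\GKdim A_\Theta$ is either $0$ or $\infty$.
\end{theorem}

\section{An example}

Let $C_1$ be the unoriented triangle on $a_1,a_2,a_3$, and let $C_2$ be the mixed cycle $b_1\to b_2\sim b_3\sim b_1$. Form $\Theta$ by adding two vertices $y_1,y_2$ and the arrows
\[
a_1\to y_1\to y_2\leftarrow b_1 .
\]
Here $d(C_1)=2$ and $d(C_2)=1$. Also $\mathcal A_1=\{y_1\}$ with $k_{y_1}=2$, and $\mathcal A_2=\{y_2\}$ with $k_{y_2}=1$. Theorem~\ref{main} gives
\[
\GKdim A_\Theta=2\,(1+2)+1\,(1+1)=8 .
\]
The geodesic words constructed in Lemma~\ref{lower} are
\[
g_0\,g'_0\;y_1\,g_1\;y_2\,g'_1\;y_1\,g_2 .
\]
The $g_i$ are non-trivial dominant translations of $\widetilde A_2$ and contribute two parameters each. The $g_i'$ are positive powers of $b_1b_2b_3$ and contribute one each. Replacing one edge of $C_1$ by an arrow turns it into a mixed cycle and lowers the dimension to $5$. Adding instead an arrow $y_1\to b_2$ connects the two components by a path and makes the dimension infinite.

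\end{document}
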